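\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Endpoint estimates in the plane]{Endpoint estimates for $p$-harmonic functions in the plane}
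\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p\le\infty$, we prove a uniform interior estimate for planar $p$-harmonic functions at exactly the Iwaniec--Manfredi order $s=s(p)$. This answers a question of Manfredi, Sobral, Teixeira, and Urbano. We also determine the size of the best constant: it equals $s^{5s/2}$ up to a factor $e^{O(s)}$, and in particular it stays bounded as $p\to\infty$. The proof rests on an explicit two-point inequality for the gradient, obtained by counting intersections with homogeneous solutions. Applications include a Schwarz lemma, the classification of entire solutions of critical growth, and sharp weak-type bounds for higher derivatives.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

This paper concerns the optimal interior estimate for solutions of
\begin{equation}\label{eq:plap}
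	\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0\quad\text{in }B_1\subset\R^2,\qquad 1<p<\infty,
\end{equation}
and of the limiting equation $D^2u\,Du\cdot Du=0$, which corresponds to $p=\infty$.

Iwaniec and Manfredi \cite{IM} showed that solutions of \eqref{eq:plap} are locally of class $C^{k,\alpha}$, where $k\in\N$, $0<\alpha\le1$, and
\begin{equation}\label{eq:IM}
	k+\alpha=s(p)\coloneqq\frac16\left(7+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\right);
\end{equation}
see also Aronsson \cite{Ar89}. For $p\ne2$ this order cannot be raised. Their argument is local at each critical point, and it does not bound the $C^{k,\alpha}$ norm by the size of the solution.

Uniform bounds with a smaller exponent follow from the work of Baernstein and Kovalev \cite{BK}. Every order strictly below $s(p)$ was reached recently by compactness methods: by Sobral, Teixeira, and Urbano \cite{STU} for $p>2$, and by Manfredi, Sobral, Teixeira, and Urbano \cite[Theorem~1.1]{MSTU} for $1<p<2$. The latter paper leaves open both the estimate of order $s(p)$ and the size of the constant \cite[Remark~1.2(i)]{MSTU}. Oh \cite[Theorems~1.1 and~1.8]{Oh} then obtained the endpoint estimate for $p$ sufficiently close to $2$ by a perturbation argument, which for $p>2$ works in every dimension. At the other end of the range, Xu \cite{Xu} proved that planar $\infty$-harmonic functions are $C^{1,1/3}$, using inverse mean curvature flow; a conditional result is due to Brustad \cite{Br}. We prove the endpoint estimate for all exponents at once.

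\subsection{Main result}

Solutions are understood in the weak sense if $p<\infty$ and in the viscosity sense if $p=\infty$. We put $s(\infty)=4/3$, abbreviate $s=s(p)$, and keep the notation $k,\alpha$ of \eqref{eq:IM}. The symbol $\abs{D^ju}$ denotes the norm of $D^ju$ as a multilinear form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for every $1<p\le\infty$, every $p$-harmonic function $u\in L^1(B_1)$ satisfies
\begin{equation}\label{eq:main}
	\sum_{j=0}^k\norm{D^ju}_{L^\infty(B_{1/2})}+[D^ku]_{C^{0,\alpha}(B_{1/2})}\le\bigl(C_0\,s^{5/2}\bigr)^{s}\norm u_{L^1(B_1)}.
\end{equation}
Conversely, for every $1<p\le\infty$, the best constant in \eqref{eq:main} is at least $(s^{5/2}/C_0)^s$.
\end{theorem}

Since $4/3\le s\le2$ for $2\le p\le\infty$, a single constant serves that whole range. As $p\downarrow1$, we have $s\sim\frac1{3(p-1)}$, and the theorem gives the rate at which the best constant blows up.

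The main step is an explicit inequality. We identify $\R^2$ with $\C$ and set
\begin{equation}\label{eq:param}
	\gamma=\frac1{s-1}\in(0,3],\qquad \eps=\frac{\gamma-1}{\gamma+3}\in\Bigl(-\frac13,\frac13\Bigr],\qquad \Phi_j(re^{i\theta})=r^\gamma e^{ij\theta}.
\end{equation}
For $\xi,\eta\in\C$, we write
\[
	A(\xi,\eta)=\abs{\Phi_1(\xi)-\Phi_1(\eta)},\qquad B(\xi,\eta)=\abs{\Phi_3(\xi)-\Phi_3(\eta)}.
\]

\begin{theorem}\label{thm:two}
Let $1<p\le\infty$, and let $u$ be $p$-harmonic in $B_1$ with $\abs{Du}\le1$. For $x,y\in B_1$, the gradients $\xi=Du(x)$ and $\eta=Du(y)$ satisfy
\begin{equation}\label{eq:two}
	A(\xi,\eta)-\abs\eps B(\xi,\eta)\le(1+\abs\eps)(1+\abs\xi^\gamma)\,\frac{\abs{x-y}}{1-\abs x}.
\end{equation}
If $2\le p\le\infty$, then
\begin{equation}\label{eq:24}
	\abs{Du(x)-Du(y)}\le24\left(\frac{\abs{x-y}}{1-\abs x}\right)^{s(p)-1}.
\end{equation}
\end{theorem}

\begin{remark}
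\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item One always has $B\le3A$. Hence \eqref{eq:two} shows that $\abs{Du}^{\gamma-1}Du$ is locally Lipschitz, with an explicit constant, whenever $p<\infty$.
\item The regularity theorems of \cite{IM} and \cite{Xu} are not used. We therefore obtain new proofs of the $C^{k,\alpha}$ regularity in \cite{IM} and of the $C^{1,1/3}$ regularity in \cite{Xu}.
\item The numbers $C_0$ and $24$ have not been optimized. The method is confined to the plane.
\end{enumerate}
\end{remark}

\subsection{Consequences}

Section~\ref{sec:consequences} contains three applications. The first is a Schwarz lemma: if $\abs{Du}\le1$ in $B_1$ and $Du(0)=0$, then
\[
	\abs{Du(y)}\le(2\abs y)^{s(p)-1}\qquad\text{for all }1<p\le\infty.
\]
The second classifies the entire solutions that grow no faster than $\abs x^{s(p)}$. The third is a uniform bound for $D^ju$ in weak $L^{2/(j-s)}$ for every $j>s$.

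\subsection{Contribution and proof strategy}

The homogeneous solutions of degree $s$ and their translates form a family with four real parameters. This is exactly enough to match the gradient of a given solution $u$ at two given points, and the matching conditions are linear in the parameters. The gradient of the difference of two solutions has negative index at its zeros. If the matching homogeneous solution were steeper than $u$ on $\partial B_1$, the indices would add up to $-1$, leaving no room for two zeros. So it is not steeper, and this is \eqref{eq:two}. There is no iteration over scales, and hence no loss in the exponent.

For $p\ge2$, the H\"older estimate follows from \eqref{eq:two} by algebra. For $p<2$, the inequality tells us the size and shape of an ellipse, around each noncritical point, on which the equation is a small perturbation of Laplace's equation after rescaling. Cauchy estimates on this ellipse give \eqref{eq:main}, and the homogeneous solutions give the matching lower bound.

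Bounding a solution by counting its contacts with a model is a classical idea. Finn and Osserman \cite{FO} used Scherk's surface in this way to estimate the curvature of minimal graphs. The index lemma below is of the type found in Hartman and Wintner \cite{HW}, and the homogeneous solutions are those of \cite{Ar88,IM}. What is new here is the two-point comparison for \eqref{eq:plap} and the estimates drawn from it.

Section~\ref{sec:comparison} proves \eqref{eq:two} for finite $p$. Section~\ref{sec:proof} completes the proofs of both theorems.

\section{Homogeneous solutions and comparison}\label{sec:comparison}

In this section $1<p<\infty$. Formula \eqref{eq:IM} is equivalent to
\begin{equation}\label{eq:gamma}
	\gamma(\gamma+1)=(p-1)(3-\gamma),\qquad 0<\gamma<3.
\end{equation}
In particular $\abs\eps<1/3$, and $\gamma<1$ exactly when $p<2$.

We use the following classical facts \cite{BI,Le77,Ma}. A nonconstant $p$-harmonic function $u$ in a planar domain is $C^1$, and its critical set $Z=\{Du=0\}$ is discrete. Outside $Z$, it is real analytic and satisfies
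\begin{equation}\label{eq:nondiv}
	\tr\bigl(\cA(Du)D^2u\bigr)=0,\qquad \cA(\xi)=I+(p-2)\frac{\xi\otimes\xi}{\abs\xi^2}.
\end{equation}
In the frame $\nu=Du/\abs{Du}$, $\tau=i\nu$, this reads $(p-1)u_{\nu\nu}+u_{\tau\tau}=0$. Constant solutions satisfy all our estimates trivially and will be ignored.

\subsection{The homogeneous solutions}

For $c\in\C$, define
\[
	\psi_c(re^{i\theta})=\frac2{\gamma+3}\,r^{\gamma+1}\re\bigl(\bar c\,e^{2i\theta}\bigr),\qquad X_c=D\psi_c=c\,\overline{\Phi_1}+\eps\,\bar c\,\Phi_3.
\]
Then
\begin{equation}\label{eq:size}
	(1-\abs\eps)\abs c\abs\xi^\gamma\le\abs{X_c(\xi)}\le(1+\abs\eps)\abs c\abs\xi^\gamma.
\end{equation}
Given $\xi,\eta\in\C$, put $R=\abs\xi^\gamma$ and $R'=\abs\eta^\gamma$, and let $\sigma\in[0,1]$ be the sine of half the angle between $\xi$ and $\eta$. The triple angle formula gives
\begin{equation}\label{eq:AB}
	A^2=(R-R')^2+4RR'\sigma^2,\qquad B^2=(R-R')^2+4RR'\sigma^2(3-4\sigma^2)^2.
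\end{equation}
Thus $B\le3A$, and
\begin{equation}\label{eq:inj}
	\abs{X_c(\xi)-X_c(\eta)}\ge\abs c\,(A-\abs\eps B)\ge(1-3\abs\eps)\abs c\,A.
\end{equation}

\begin{lemma}\label{lem:model}
For $c\ne0$, the map $X_c$ is a homeomorphism of $\C$ of degree $-1$. The function $U_c=\gamma\,\psi_c\circ X_c^{-1}$ is $p$-harmonic in $\C$ and homogeneous of degree $s$, and $DU_c=X_c^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:inj}, $X_c$ is injective and has invertible differential away from the origin. It is proper by \eqref{eq:size}. On circles centered at the origin it winds like $ce^{-i\theta}$, so it has degree $-1$ and is onto.

By Euler's identity, $U_c(x)=x\cdot\xi-\psi_c(\xi)$ when $x=X_c(\xi)$. Hence $DU_c(x)=\xi$ and $D^2U_c(x)=(D^2\psi_c(\xi))^{-1}$ for $x\ne0$. By \eqref{eq:gamma}, $\psi=\psi_c$ solves
\[
	\psi_{rr}+(p-1)\bigl(r^{-1}\psi_r+r^{-2}\psi_{\theta\theta}\bigr)=0.
\]
Inverting a $2\times2$ matrix exchanges its diagonal entries and divides them by the determinant. So $U_c$ satisfies \eqref{eq:nondiv} for $x\ne0$. It is homogeneous of degree $(\gamma+1)/\gamma=s$. Its flux is bounded near the origin, so the weak equation holds across that point.
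\end{proof}

\subsection{Counting intersections}

\begin{lemma}\label{lem:index}
Let $u,v$ be $p$-harmonic near $z$, with $Du(z)=Dv(z)\ne0$. Unless $Du\equiv Dv$ near $z$, the point $z$ is an isolated zero of $Dv-Du$, of index at most $-1$.
\end{lemma}

\begin{proof}
We may assume $z=0$ and $u(0)=v(0)$. Let $P$ be the first nonzero homogeneous term in the Taylor series of the analytic function $w=v-u$. Its degree $d$ is at least $2$. Subtracting the two equations, we get
\[
	\tr\bigl(\cA(Du)D^2w\bigr)=\tr\bigl((\cA(Du)-\cA(Dv))D^2v\bigr)=O(\abs{Dw})=O(\abs x^{d-1}).
\]
The terms of degree $d-2$ give $\tr(\cA(Du(0))D^2P)=0$. A linear change of variables does not alter the index of a gradient, and after such a change $P=\re(bx^d)$ with $b\ne0$. Then $Dw=d\,\bar b\,\bar x^{d-1}+O(\abs x^d)$ has an isolated zero of index $1-d$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $u$ be $p$-harmonic in $B_1$ with $\abs{Du}\le1$. Let $a,c\in\C$ satisfy $c\ne0$ and $\abs a+(1+\abs\eps)\abs c<1$. Then at most one point $x\in B_1\setminus Z$ satisfies $Du(x)=DU_c(x-a)$.
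\end{proposition}

\begin{proof}
Fix $t$ with $\abs a+(1+\abs\eps)\abs c<t<1$. For $b$ close to $a$, consider the continuous field
\[
	V_b(x)=DU_c(x-b)-Du(x),\qquad x\in B_1.
\]
By \eqref{eq:size}, $\abs{DU_c(x-b)}>1\ge\abs{Du(x)}$ for $t\le\abs x<1$. So all zeros of $V_b$ lie in $B_t$, and $V_b$ has the same degree on $\partial B_t$ as $DU_c(\cdot-b)$, namely $-1$.

The field $V_b$ is analytic on the connected set $B_1\setminus(Z\cup\{b\})$ and is not identically zero there. It therefore vanishes on no open set. By Lemma~\ref{lem:index}, each zero of $V_b$ outside $Z$ is isolated and has index at most $-1$.

Suppose that $V_a$ has two zeros outside $Z$. Zeros of nonzero index persist under small uniform perturbations, so $V_b$ has at least two zeros for every $b$ close to $a$. Since $Z$ is discrete, we can choose such a $b$ outside $Z$. A zero $x\in Z$ of $V_b$ would satisfy $DU_c(x-b)=0$, that is, $x=b$. Hence $V_b$ has no zero in $Z$. Its zeros are therefore isolated, and finite in number by compactness. Their indices add up to at most $-2$, which contradicts the value of the degree.
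\end{proof}

\begin{proof}[Proof of \eqref{eq:two} for $p<\infty$]
We may assume $\xi\ne\eta$ and, by continuity, $x,y\notin Z$. The real-linear map $c\mapsto X_c(\xi)-X_c(\eta)$ is invertible by \eqref{eq:inj}. So there is a unique $c\ne0$ such that
\begin{equation}\label{eq:match}
	X_c(\xi)-X_c(\eta)=x-y.
\end{equation}
Put $a=x-X_c(\xi)=y-X_c(\eta)$. Then $DU_c(\cdot-a)$ agrees with $Du$ at both $x$ and $y$. Proposition~\ref{prop:count} and \eqref{eq:size} force
\begin{equation}\label{eq:clower}
	1\le\abs a+(1+\abs\eps)\abs c\le\abs x+(1+\abs\eps)(1+\abs\xi^\gamma)\abs c.
\end{equation}
On the other hand, $\abs c\,(A-\abs\eps B)\le\abs{x-y}$ by \eqref{eq:inj} and \eqref{eq:match}. These two inequalities give \eqref{eq:two}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section, $C$ denotes an absolute constant that may change from line to line. We will use that the factor $(1+\abs\eps)(1+\abs\xi^\gamma)$ in \eqref{eq:two} is at most $8/3$.

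\subsection{The range $p\ge2$}

\begin{lemma}\label{lem:algebra}
If $2\le p<\infty$, then $A(\xi,\eta)-\eps B(\xi,\eta)\ge\frac49\bigl(\abs{\xi-\eta}/4\bigr)^\gamma$ for all $\xi,\eta\in\C$.
\end{lemma}

\begin{proof}
By symmetry and homogeneity, assume $\abs\eta\le\abs\xi=1$. From \eqref{eq:AB},
\[
	9A^2-B^2=8(1-R')^2+32R'\sigma^4(3-2\sigma^2)\ge2(1-R')^4+32(R')^2\sigma^4\ge A^4.
\]
Since $3A+B\le6A$, it follows that $A-B/3\ge A^3/18$.

Let $\lambda=(\gamma-1)/2\in[0,1)$. Then $1-3\eps\ge\frac23(1-\lambda)$ and $3\eps\ge\lambda$. With $t=A/2$, the weighted arithmetic--geometric mean inequality gives
\[
	A-\eps B=(1-3\eps)A+3\eps\Bigl(A-\frac B3\Bigr)\ge\frac49\bigl((1-\lambda)t+\lambda t^3\bigr)\ge\frac49\,t^{1+2\lambda}=\frac49\,t^\gamma.
\]
Finally, $\abs{\xi-\eta}\le A+\abs{\Phi_1(\eta)-\eta}\le A+(1-R')\le2A=4t$.
\end{proof}

Together with \eqref{eq:two}, the lemma yields $\abs{\xi-\eta}\le4\bigl(6\abs{x-y}/(1-\abs x)\bigr)^{1/\gamma}$. As $\gamma\ge1$, this proves \eqref{eq:24} for finite $p$.

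\subsection{The range $p<2$}

Throughout this subsection, $1<p<2$ and $u$ is $p$-harmonic in $B_1$ with $\abs{Du}\le1$. We write
\[
	\rho=\abs{Du}^\gamma,\qquad m=\sqrt{p-1}.
\]
By \eqref{eq:gamma}, $\gamma/3\le m^2\le\gamma<1$.

\begin{lemma}\label{lem:hessian}
The function $\rho$ is $(C/\gamma)$-Lipschitz in $B_{7/8}$. In $B_{7/8}\setminus Z$,
\begin{equation}\label{eq:hessian}
	m\abs{u_{\nu\nu}}+\abs{u_{\nu\tau}}+m^{-1}\abs{u_{\tau\tau}}\le\frac{C\abs{Du}}{\gamma\rho}.
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in B_{7/8}$, inequality \eqref{eq:two} gives $A-\abs\eps B\le C\abs{x-y}$. Since $1-3\abs\eps=4\gamma/(\gamma+3)\ge\gamma$, we deduce
\[
	\abs{\rho(x)-\rho(y)}\le A\le\frac C\gamma\abs{x-y},\qquad A^2-\eps^2B^2\le2A(A-\abs\eps B)\le\frac C\gamma\abs{x-y}^2.
\]
Let $x\notin Z$, and let $y\to x$ in the direction $\nu(x)$. Then $A^2/\abs{x-y}^2\to P^2+Q^2$ and $B^2/\abs{x-y}^2\to P^2+9Q^2$, where
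\[
	P=\partial_\nu\rho=\frac{\gamma\rho\,u_{\nu\nu}}{\abs{Du}},\qquad Q=\rho\,\partial_\nu\arg Du=\frac{\rho\,u_{\nu\tau}}{\abs{Du}}.
\]
The first inequality gives $\abs Q\le C/\gamma$. The second gives $(1-\eps^2)P^2+(1-9\eps^2)Q^2\le C/\gamma$, so $m\abs P\le C$. These bounds and the equation $u_{\tau\tau}=-m^2u_{\nu\nu}$ prove \eqref{eq:hessian}.
\end{proof}

The next lemma is the classical analyticity theorem for elliptic equations. We need absolute constants, so we include a proof by the parameter method of \cite{An,EPS}.

\begin{lemma}\label{lem:analytic}
Let $\mathcal Q$ be a symmetric $2\times2$ matrix of real polynomials on $\R^2$ of degree at most two, with coefficients in $[-2,2]$ and $\mathcal Q(0)=0$. There is an absolute constant $\delta_0>0$ such that every smooth solution of
\[
	\Delta w+\tr\bigl(\mathcal Q(Dw)D^2w\bigr)=0\quad\text{in }B_1,\qquad\norm w_{C^2(B_1)}\le\delta_0,
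\]
satisfies $\abs{D^jw(0)}\le C^jj!$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $E$ be the space of complex-valued functions in $C^{2,1/2}(\overline B_{1/2})$. The coefficients of the equation are Lipschitz and close to those of the Laplacian. So the Schauder estimates \cite[Chapter~6]{GT} give $\norm w_E\le C\delta_0$.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi(0)=1$. For small $\zeta\in\R^2$, the function $w^\zeta(y)=w(y+\chi(y)\zeta)$ satisfies $\norm{w^\zeta}_E\le C\delta_0$ and solves a problem of the form
\begin{equation}\label{eq:zeta}
	\Delta v=\mathcal N(\zeta,v)\quad\text{in }B_{1/2},\qquad v=w\quad\text{on }\partial B_{1/2}.
\end{equation}
Here $\mathcal N$ is a polynomial in $Dv,D^2v$ without constant term, and its linear part vanishes when $\zeta=0$. Its coefficients are smooth in $y$ and rational in $\zeta$. Thus $\mathcal N$ extends holomorphically to small $\zeta\in\C^2$ and to $v\in E$. For small $\delta_1$,
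\[
	\norm{\mathcal N(\zeta,v)-\mathcal N(\zeta,v')}_{C^{0,1/2}}\le C\delta_1\norm{v-v'}_E\qquad\text{if }\abs\zeta,\norm v_E,\norm{v'}_E\le\delta_1.
\]
Choose first $\delta_1$ and then $\delta_0/\delta_1$ small. By the global Schauder estimate for the Laplacian and the contraction principle, \eqref{eq:zeta} has exactly one solution with $\norm v_E\le\delta_1$ whenever $\abs\zeta<\delta_1$. This solution is a uniform limit of iterates that are holomorphic in $\zeta$, and it equals $w^\zeta$ for real $\zeta$. Evaluating at $y=0$, we find that $w(\zeta)$ extends holomorphically to $\{\zeta\in\C^2:\abs\zeta<\delta_1\}$, with modulus at most $\delta_1$. Cauchy's inequalities finish the proof.
\end{proof}

\begin{proposition}\label{prop:pointwise}
For every $j\ge1$,
\begin{equation}\label{eq:pointwise}
	\abs{D^ju}\le C^j\,j!\,s^{3j/2}\rho^{\,s-j}\qquad\text{in }B_{3/4}\setminus Z.
\end{equation}
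\end{proposition}

\begin{proof}
Fix $x_0\in B_{3/4}\setminus Z$, and rotate coordinates so that $Du(x_0)=(r_0,0)$ with $r_0>0$. Put $\rho_0=r_0^\gamma$ and $L=\delta\gamma\rho_0$, where $\delta\le1/8$ is an absolute constant to be chosen. Define $w$ in $B_1$ by
\[
	u\bigl(x_0+L(my_1,y_2)\bigr)=u(x_0)+Lmr_0\bigl(y_1+w(y)\bigr).
\]
Then $w(0)=0$, $Dw(0)=0$, and $Du=r_0(1+w_1,mw_2)$. At noncritical points,
\[
	w_{11}=\frac{Lm}{r_0}u_{11},\qquad w_{12}=\frac L{r_0}u_{12},\qquad w_{22}=\frac L{mr_0}u_{22}.
\]

Suppose that $\abs{Dw}\le1/2$ in $B_t$ for some $t\le1$. At the corresponding points $x$, we have $r_0/2\le\abs{Du}\le3r_0/2$ and $\abs{\nu_2}=\abs{\tau_1}\le m$. Expanding the coordinate vectors in the frame $\nu,\tau$ and using \eqref{eq:hessian}, we obtain
\[
	m\abs{u_{11}}+\abs{u_{12}}+m^{-1}\abs{u_{22}}\le C\bigl(m\abs{u_{\nu\nu}}+\abs{u_{\nu\tau}}+m^{-1}\abs{u_{\tau\tau}}\bigr)\le\frac{Cr_0}{\gamma\rho_0}.
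\]
Hence $\abs{D^2w}\le C\delta$ in $B_t$, and so $\abs{Dw}\le C\delta\le1/4$ there if $\delta$ is small. By continuity in $t$, these bounds hold in all of $B_1$. We fix $\delta$ so that also $\norm w_{C^2(B_1)}\le\delta_0$.

In terms of $w$, equation \eqref{eq:nondiv} becomes
\[
	\bigl((1+w_1)^2+w_2^2\bigr)w_{11}+2(p-2)(1+w_1)w_2w_{12}+\bigl((1+w_1)^2+m^4w_2^2\bigr)w_{22}=0.
\]
Lemma~\ref{lem:analytic} applies and gives $\abs{D^ju(x_0)}\le C^jj!\,r_0(Lm)^{1-j}$. Since $r_0=\rho_0^{s-1}$ and $Lm\ge\rho_0/(Cs^{3/2})$, this is \eqref{eq:pointwise}.
\end{proof}

\subsection{The upper bound}

We first control the gradient by the $L^1$ norm.

\begin{lemma}\label{lem:gradient}
If $1<p<\infty$ and $u$ is $p$-harmonic in $B_1$, then
\[
	\norm u_{L^\infty(B_{3/4})}+\norm{Du}_{L^\infty(B_{3/4})}\le Cs^{14}\norm u_{L^1(B_1)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:24} for $p\ge2$ and \eqref{eq:hessian} for $p<2$, every solution $v$ in $B_1$ with $\abs{Dv}\le1$ satisfies
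\begin{equation}\label{eq:modulus}
	\abs{Dv(x)-Dv(0)}\le Cs^{3/2}\abs x^{1/3}\qquad\text{for }x\in B_{1/2}.
\end{equation}
Let $x_*$ maximize $(7/8-\abs x)^3\abs{Du(x)}$ over $\overline B_{7/8}$. Put $d=7/8-\abs{x_*}$ and $M=\abs{Du(x_*)}$. Then $\abs{Du}\le8M$ in $B_{d/2}(x_*)$. Rescaling \eqref{eq:modulus}, we get $\abs{Du-Du(x_*)}\le M/2$ in $B_r(x_*)$, where $r=d/(Cs^{9/2})$.

In this ball, $u$ increases at rate at least $M/2$ along every line with direction $Du(x_*)$. Therefore $Mr^3\le C\norm u_{L^1(B_1)}$, that is, $d^3M\le Cs^{27/2}\norm u_{L^1(B_1)}$. This bounds $Du$ in $B_{3/4}$. The bound for $u$ follows by comparing $u$ with its mean over $B_{3/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}, and of Theorem~\ref{thm:two} for $p=\infty$]
First let $p<\infty$. By Lemma~\ref{lem:gradient} and a dilation taking $B_{3/4}$ to $B_1$, it suffices to prove the following: if $\abs{Du}\le1$ in $B_1$, then in $B_{2/3}$ the derivatives of orders $1,\ldots,k$ and the seminorm $[D^ku]_{C^{0,\alpha}}$ are bounded by $(Cs^{5/2})^s$. Indeed, the reduction, and the sum over $j$, cost only factors of the form $C^s$. For $p\ge2$ we have $k=1$, and the claim follows from \eqref{eq:24}.

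Let $p<2$. Since $k+1\le s+1$, Proposition~\ref{prop:pointwise} gives
\[
	\abs{D^ju}\le\Lambda\rho^{\,s-j}\quad\text{in }B_{3/4}\setminus Z,\qquad1\le j\le k+1,\qquad\Lambda=(Cs^{5/2})^s.
\]
For $1\le j\le k$, the derivative $D^ju$ is thus bounded by $\Lambda$ and tends to zero at each point of the discrete set $Z$. By induction on $j$, $u\in C^k(B_{3/4})$.

Let $\ell=Cs\ge1$ be a Lipschitz constant for $\rho$, as provided by Lemma~\ref{lem:hessian}. Take distinct $x,y\in B_{2/3}$ with $\rho(x)\ge\rho(y)$, and put $d=\abs{x-y}$. If $\rho(x)\le2\ell d$, then
\[
	\abs{D^ku(x)-D^ku(y)}\le2\Lambda(2\ell d)^\alpha\le4\ell\Lambda d^\alpha.
\]
Otherwise $\rho\ge d$ on the segment from $x$ to $y$. There $\abs{D^{k+1}u}\le\Lambda d^{\alpha-1}$, and integration gives $\abs{D^ku(x)-D^ku(y)}\le\Lambda d^\alpha$. This proves \eqref{eq:main} for finite $p$.

Now let $u$ be $\infty$-harmonic, and let $t<1$. The $p$-harmonic functions $u_p$ in $B_t$ with the boundary values of $u$ converge uniformly to $u$ as $p\to\infty$; see \cite{BDM,Je}. The estimate just proved has a bounded constant for $p\ge2$, and $s(p)>4/3$. So the gradients $Du_p$ are locally bounded and equicontinuous, and they converge locally uniformly to $Du$. Apply the rescaled forms of \eqref{eq:main}, \eqref{eq:two}, and \eqref{eq:24} to $u_p$ in $B_{t'}$, where $t'<t$. Letting $p\to\infty$ and then $t'\to1$ gives all three inequalities for $u$.
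\end{proof}

\subsection{The lower bound}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $s<8$, it is enough to test \eqref{eq:main} with $u=1$ and enlarge $C_0$. Let $s\ge8$, so that $\gamma\le1/7$. Take $U=U_c$ with $c=i(\gamma+3)/4$. By \eqref{eq:size}, $\abs{DU}\le2^{s-1}$ in $B_1$, and hence $\norm U_{L^1(B_1)}\le\pi2^{s-1}$. For this choice of $c$,
\[
	\psi_c(\xi)=\xi_1\xi_2\abs\xi^{\gamma-1},\qquad X_c(\xi)=\abs\xi^{\gamma-3}\bigl(\xi_2(\gamma\xi_1^2+\xi_2^2),\ \xi_1(\xi_1^2+\gamma\xi_2^2)\bigr).
\]
For small $t$, write $DU(t,1)=(H,HT)$. The equation $X_c(H,HT)=(t,1)$ gives
\[
	T=t\,\phi(T),\qquad\phi(T)=\frac{1+\gamma T^2}{\gamma+T^2},\qquad H=H(T)=(1+T^2)^{\frac{3-\gamma}{2\gamma}}(1+\gamma T^2)^{-\frac1\gamma}.
\]
Let $n$ be the even element of $\{k-2,k-1\}$. Then $s-3\le n<s$ and $n\ge4$. By the Lagrange inversion formula,
\[
	\partial_1^{n+1}U(0,1)=(n-1)!\,[T^{n-1}]\bigl(H'\phi^n\bigr),
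\]
where $[T^{n-1}]$ extracts the coefficient of $T^{n-1}$. With $z=-T^2$, we have
\[
	\frac{H'}H=\frac T\gamma\sum_{l\ge0}\bigl(3-\gamma-2\gamma^{l+1}\bigr)z^l,\qquad
	\log\bigl(H\gamma^n\phi^n\bigr)=\sum_{l\ge1}\Bigl(n(\gamma^{-l}-\gamma^l)+\gamma^{l-1}-\frac{3-\gamma}{2\gamma}\Bigr)\frac{z^l}l.
\]
In the first series, every coefficient is at least $1$. In the second, the bracket is at least $(\frac34n-\frac32)\gamma^{-l}\ge\gamma^{-l}$. Exponentiating, we see that the coefficients of $H\gamma^n\phi^n$, as a series in $z$, dominate those of $(1-z/\gamma)^{-1}$. No cancellation occurs in the product of $H'/H$ and $H\phi^n$, and its coefficient of $Tz^{n/2-1}$ is at least $\gamma^{-1}\gamma^{-n}\gamma^{1-n/2}=\gamma^{-3n/2}$.

By homogeneity and Stirling's formula,
\[
	\abs{\partial_1^{n+1}U(0,1/4)}\ge4^{n+1-s}(n-1)!\,(s-1)^{3n/2}\ge\bigl(s^{5/2}/C\bigr)^s.
\]
Since $n+1\le k$, testing \eqref{eq:main} with $U$ proves the lower bound.
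\end{proof}

\section{Consequences}\label{sec:consequences}

From now on, constants may depend on $p$ and on the order of differentiation. For $p<\infty$, we use one more classical fact \cite{BI,Ma}: the complex gradient $\overline{Du}$ is $K$-quasiregular, with $K=K(p)$. The standard results on quasiregular maps quoted below can be found in \cite{AIM}.

\subsection{A Schwarz lemma}

The following is the endpoint form of \cite[Corollary~4.1]{MSTU}. For $p=2$, it is the classical Schwarz lemma.

\begin{corollary}\label{cor:schwarz}
Let $1<p\le\infty$ and $\kappa=\max\bigl\{\frac{\gamma+1}2,\frac2{\gamma+1}\bigr\}\le2$. If $u$ is $p$-harmonic in $B_1$, $\abs{Du}\le1$, and $Du(0)=0$, then for all $y\in B_1$,
\[
	\abs{Du(y)}\le(\kappa\abs y)^{s-1},\qquad\abs{u(y)-u(0)}\le\frac{\kappa^{s-1}}s\abs y^s.
\]
\end{corollary}

\begin{proof}
With $x=0$ and $\xi=0$, inequality \eqref{eq:two} reads $(1-\abs\eps)\abs{Du(y)}^\gamma\le(1+\abs\eps)\abs y$, and $(1+\abs\eps)/(1-\abs\eps)=\kappa$. The second bound follows by integration along a radius.
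\end{proof}

\subsection{Entire solutions of critical growth}

For $1<p<2$, entire solutions whose growth exponent is below $s$ are affine \cite[Corollary~4.2]{MSTU}. At the exponent $s$ itself, there are classification results of Oh \cite[Corollary~1.3]{Oh} for $p>2$ close to $2$, and of Xu \cite{Xu} for $p=\infty$. The parameter $c$ in \eqref{eq:match} gives a short argument for every finite $p$.

\begin{corollary}\label{cor:liouville}
Let $1<p<\infty$, and let $u$ be $p$-harmonic in $\R^2$ with
\[
	\liminf_{r\to\infty}r^{-s}\sup_{B_r}\abs u<\infty.
\]
Then either $u$ is affine, or $u=U_c(\cdot-a)+b$ for some $a\in\C$, $c\in\C\setminus\{0\}$, and $b\in\R$.
\end{corollary}

\begin{proof}
Assume that $u$ is not affine. Fix $y\notin Z$ and put $\eta=Du(y)$. By quasiregularity, the set $S=\{Du=0\}\cup\{Du=\eta\}$ is discrete. For $x\notin S$, let $c(x)\ne0$ solve \eqref{eq:match} with $\xi=Du(x)$. This defines a smooth function outside $S$.

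By Lemma~\ref{lem:gradient}, $M_r=\sup_{B_r}\abs{Du}\le C_1r^{s-1}$ for some $C_1$ and a sequence of radii $r\to\infty$. The rescaled form of \eqref{eq:clower} is $\abs{c(x)}\ge\frac38(r-\abs x)M_r^{-\gamma}$ for large $r$. Hence $1/c$ is bounded.

Let $G=(DX_{c(x)}(\xi))^{-1}$, and let $\mathcal L$ be the real-linear map $c\mapsto X_c(\xi)-X_c(\eta)$. Differentiating \eqref{eq:match} in $x$ gives
\[
	Dc(x)=\mathcal L^{-1}G^{-1}\bigl(G-D^2u(x)\bigr).
\]
The matrix $G$ is the Hessian of $U_{c(x)}$ at a point where its gradient is $\xi$. So both $M=G$ and $M=G-D^2u(x)$ are symmetric and satisfy $\tr(\cA(\xi)M)=0$, which implies $\abs M^2\le-C\det M$. Moreover, $\mathcal L$ preserves orientation and has distortion at most $(1+3\abs\eps)/(1-3\abs\eps)$, because $B\le3A$. Consequently $\abs{Dc}^2\le C\det Dc$.

Thus $1/c$ is bounded and quasiregular outside $S$. Its isolated singularities are removable, and by Liouville's theorem it is constant. Now \eqref{eq:match} says that $Du=DU_c(\cdot-a)$ with $a=y-X_c(\eta)$.
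\end{proof}

\subsection{Weak-type estimates}

Iwaniec and Manfredi \cite{IM} also proved that $u\in W^{k+2,q}_{\mathrm{loc}}$ for $1\le q<2/(2-\alpha)$. The case $j=k+2$ below makes this statement uniform and reaches the limiting exponent.

\begin{corollary}\label{cor:weak}
Let $1<p<\infty$, and let $j>s$ be an integer. There is $C=C(p,j)$ such that every $p$-harmonic function $u\in L^1(B_1)$ satisfies
\[
	\bigl|\{x\in B_{1/2}\setminus Z:\abs{D^ju(x)}>\lambda\}\bigr|\le\left(\frac{C\norm u_{L^1(B_1)}}\lambda\right)^{\frac2{j-s}}\qquad\text{for all }\lambda>0.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gradient} and scaling, we may assume $\abs{Du}\le1$ in $B_1$ and estimate the level sets in $B_{2/3}$. Write $\overline{Du}=F\circ\chi$, where $\chi$ is a $K$-quasiconformal map of $B_1$ onto itself fixing $0$, and $F$ is holomorphic with $\abs F\le1$. By Mori's theorem, $\chi$ and $\chi^{-1}$ are H\"older continuous with exponent $1/K$ and constant $16$.

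We first claim that $\abs{D^ju(0)}\le C$ if $Z$ is empty. In that case $F=e^{-g}$ with $\re g\ge0$. With $h=\re g(0)$, Carath\'eodory's inequality gives $\abs{g(\zeta)-g(0)}\le2h\abs\zeta/(1-\abs\zeta)$. Hence $\abs{Du-Du(0)}\le\frac12\abs{Du(0)}$ in $B_t$, where $t=C^{-1}(1+h)^{-K}$. Theorem~\ref{thm:main} and the Schauder estimates for \eqref{eq:nondiv}, rescaled to $B_t$, give $\abs{D^ju(0)}\le Ce^{-h}t^{1-j}\le C$, as claimed.

In general, let $N$ be the number of critical points in $B_{7/8}$. By Mori's theorem, $\chi(B_{7/8})\subset B_{t_0}$ for some $t_0=t_0(K)<1$. Dividing $F$ by the Blaschke factors of the $N$ corresponding zeros, we obtain
\[
	\abs{Du}\le\vartheta^N\quad\text{in }B_{7/8},\qquad\vartheta=\frac{2t_0}{1+t_0^2}<1.
\]
For $x\in B_{2/3}\setminus Z$, put $d(x)=\min\{\dist(x,Z),1/16\}$. Then $\abs{Du}\le C\vartheta^Nd(x)^{s-1}$ in $B_{d(x)}(x)$. This is clear if $d(x)=1/16$. Otherwise it follows from Corollary~\ref{cor:schwarz}, applied in the ball of radius $1/8$ around a nearest critical point. The claim, rescaled to $B_{d(x)}(x)$, now yields
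\[
	\abs{D^ju(x)}\le C\vartheta^Nd(x)^{s-j}.
\]
For every $r>0$, the set $\{x\in B_{2/3}:d(x)<r\}$ has measure at most $C(N+1)r^2$. So the level set has measure at most $C(N+1)\vartheta^{2N/(j-s)}\lambda^{-2/(j-s)}$. The coefficient is bounded independently of $N$.
\end{proof}

\begin{remark}
For $p\ne2$, the weak space in Corollary~\ref{cor:weak} cannot be replaced by $L^{2/(j-s)}$. Indeed, there is no nonzero homogeneous $p$-harmonic polynomial of degree at least two in the plane \cite{Le80}. Hence $D^jU_c$ is a nonzero homogeneous function of degree $s-j$. Unlike \eqref{eq:main}, Corollary~\ref{cor:weak} is not claimed to be uniform as $p\to\infty$.
\end{remark}

\end{document}
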